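\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,textwidth=13.5cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{conjecture}{Centroaffine Bernstein conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\const}{\mathrm{const}}

\begin{document}
\title[The centroaffine Bernstein conjecture]
{A short disproof of the centroaffine Bernstein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xing, Sun and Xu recently showed that the centroaffine Bernstein conjecture is
false under Euclidean completeness for $n\ge2$ and under centroaffine
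completeness for $n\ge3$. We give a short, self-contained proof of their result,
including all the stated properties of their two families of examples. Every
example comes from one composition along a plane curve, whose invariants can be
read off from its conormal. The delicate point is the sign of the Gauss curvature
in dimension two. We settle it without asymptotic expansions: up to a positive
factor, the curvature is the derivative of a running mean of an increasing
function.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Bernstein's theorem says that the only entire minimal graphs in $\R^3$ are
planes. Its analogues for affine maximal surfaces were conjectured by Chern, for
entire graphs, and by Calabi, for a complete Blaschke metric. They were
established by Trudinger--Wang \cite{TW00} and Li--Jia \cite{LJ01}.

In centroaffine geometry the corresponding objects are the critical points of the
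centroaffine area. They were first studied by Wang \cite{Wan94} and are now called
\emph{centroaffine extremal hypersurfaces}. Li--Li--Simon proposed the following
rigidity statement for them.

\begin{conjecture}[\cite{LLS04}]
Suppose that a hyperbolic centroaffine extremal hypersurface in $\R^{n+1}$,
$n\ge2$, is complete for the induced Euclidean metric $g$ or for the centroaffine
metric $h$, and that $\operatorname{Ric}_h\ge0$. Then it is centroaffinely
equivalent to a member of Wang's class
\begin{equation}\label{eqn:wang}
x_1^{\alpha_1}\cdots x_{n+1}^{\alpha_{n+1}}=1,\qquad x_i>0,\quad\alpha_i>0.
\end{equation}
\end{conjecture}

For complete $h$, the conjecture holds if the Tchebychev vector field has
constant length \cite{LLS04}. Complete hyperbolic extremal surfaces of curvature
$-1$ were found by Sun--Xing--Xu \cite{SXX26}. The conjecture was then disproved
by Xing--Sun--Xu \cite{XSX26}. The examples, theorems and corollary in this
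introduction are theirs, as is the idea of making two Gaussian terms cancel in
the extremal equation. Our contribution is a simpler proof, which uses no result
of \cite{XSX26}.

Throughout the paper we write
\begin{equation}\label{eqn:functions}
\begin{gathered}
\varphi(s)=e^{-s^2/2},\qquad \Phi(s)=\int_{-\infty}^s\varphi,\qquad
I=\frac{\Phi}{\varphi},\qquad J(s)=\int_{-\infty}^s\Phi=s\Phi+\varphi,\\
P(u)=\bigl(I(u),I(-u)\bigr),\qquad Q(v)=\bigl(J(v),J(-v)\bigr).
\end{gathered}
\end{equation}

\begin{example}\label{exa:1}
Define $F_2:\R^2\to\R^3$ by $F_2(u,v)=\bigl(J(u)Q(v),\,1\bigr)/\Phi(u)$.
\end{example}

\begin{theorem}\label{thm:1}
$F_2$ is a properly embedded hyperbolic centroaffine extremal surface with
complete $g$. Its metric $h$ is incomplete and has positive Gauss curvature.
\end{theorem}

\begin{example}\label{exa:2}
Define $F_3:\R^3\to\R^4$ by $F_3(t,u,v)=\bigl(e^tP(u),\,e^{-t}Q(v)\bigr)$.
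\end{example}

\begin{theorem}\label{thm:2}
$F_3$ is a properly embedded hyperbolic centroaffine extremal hypersurface. Both
$g$ and $h$ are complete, and $h$ is flat.
\end{theorem}

To pass to higher dimensions, put $G_2=F_2$ and
\begin{equation}\label{eqn:recursion}
G_n=(e^{t_n}G_{n-1},\,e^{-t_n})\quad(n\ge3),\qquad
F_n=(e^{t_n}F_{n-1},\,e^{-t_n})\quad(n\ge4),
\end{equation}
where $t_n\in\R$ is a new variable at each step.

\begin{theorem}\label{thm:3}
For $n\ge3$, $G_n:\R^n\to\R^{n+1}$ is a properly embedded hyperbolic centroaffine
extremal hypersurface with complete $g$, incomplete $h$, and
$\operatorname{Ric}_h\ge0$.
\end{theorem}

\begin{theorem}\label{thm:4}
For $n\ge4$, $F_n:\R^n\to\R^{n+1}$ has all the properties listed in Theorem
\ref{thm:2}.
\end{theorem}

\begin{corollary}\label{cor:1}
None of the $G_n$ $(n\ge2)$ and $F_n$ $(n\ge3)$ is centroaffinely equivalent to a
member of Wang's class. Hence the conjecture is false for all $n\ge2$ when $g$ is
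assumed complete, and for all $n\ge3$ when $h$ is assumed complete, even if $h$
is flat and $g$ is complete as well.
\end{corollary}

\begin{remark}\label{rem:same}
After the substitution $s\mapsto s/\sqrt2$, the curves called $P$ and $Q$ in
\cite{XSX26} become fundamental systems of our equations \eqref{eqn:P} and
\eqref{eqn:Q}, and the pair $(a,b)$ of \cite{XSX26} becomes $\sqrt2\,(J,1)/\Phi$.
So the maps there differ from ours only by a rescaling of parameters and a linear
automorphism of $\R^{n+1}$. Neither change affects the statements above.
\end{remark}

There are two main simplifications. First, in \cite{XSX26} the curvature of $F_2$
is computed from the difference tensor, and its sign comes from a five-term
expansion of the Gaussian tail and a first-zero argument. Here the sign follows
from the averaging identity \eqref{eqn:mean}. Second, the single Proposition
\ref{pro:comp} replaces the separate computations of the structure equations, and
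the separate proofs of properness and injectivity, for $F_2$, for $F_3$ and for
two kinds of Calabi composition. We also need no classification of curves and no
structure theorem for Wang's class. The case of surfaces with complete $h$, left
open in \cite{XSX26}, is not treated here.

Section \ref{sect:2} contains the definitions and the composition formula.
Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sect:3} and
\ref{sect:4}, and the remaining statements in Section \ref{sect:5}.

\section{Preliminaries}\label{sect:2}

\subsection{Centroaffine invariants}

A smooth map $F:\R^k\to\R^{k+1}$ is a \emph{centroaffine hypersurface} if
$D_F:=\det(\partial_1F,\dots,\partial_kF,F)$ has no zero. Its \emph{centroaffine
metric} $h=h_F$ and \emph{Tchebychev function} $\psi=\psi_F$ are defined by
\[
\partial_i\partial_jF=\sum_r\Gamma_{ij}^r\,\partial_rF+h_{ij}F,\qquad
\psi=\frac{\det(h_{ij})}{D_F^2}.
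\]
Neither depends on the coordinates. We call $F$ \emph{hyperbolic} if $h$ is
positive definite; in particular, $F$ is then locally strongly convex. Such an
$F$ is \emph{extremal} if it satisfies the Euler--Lagrange equation of the
centroaffine area \cite{Wan94,LLS04},
\[
\Delta_h\log\psi=0.
\]

The \emph{conormal} $F^*$ is determined by $\langle F^*,F\rangle=1$ and
$\langle F^*,dF\rangle=0$. Differentiating these two relations gives
\begin{equation}\label{eqn:conormal}
\langle dF^*,F\rangle=0,\qquad h=-\langle dF^*,dF\rangle.
\end{equation}

\subsection{Calabi composition along a curve}

\begin{definition}
A hyperbolic centroaffine hypersurface $F$ is \emph{admissible} if it is proper
and if $F(x)=rF(\tilde x)$ with $r>0$ implies $x=\tilde x$. The \emph{point}
$1\in\R$ counts as admissible, with $k=0$, $h=0$ and $F^*=D_F=\psi=1$.
\end{definition}

An admissible hypersurface is a proper injective immersion, hence an embedding
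with closed image. Its induced Euclidean metric is therefore complete.

\begin{definition}
A \emph{profile} is a smooth curve $c=(c_1,c_2):\R\to(0,\infty)^2$ such that
$c_1'>0>c_2'$, $c_1(+\infty)=c_2(-\infty)=\infty$, and $c''=pc'+qc$ for functions
$p,q$ with $q>0$.
\end{definition}

For a profile we have $D_c=c_1'c_2-c_1c_2'>0$ and
\begin{equation}\label{eqn:profile}
h_c=q\,ds^2,\qquad D_c'=pD_c,\qquad \psi_c=\frac q{D_c^2},\qquad
(c_1^*,c_2^*)=\frac{(-c_2',\,c_1')}{D_c}.
\end{equation}
Note that $c_1^*$ and $c_2^*$ are positive.

The following construction is a generalized Calabi composition, of the kind
studied for affine spheres in \cite{DV94,ADSV14}. For exponential profiles its
local formulas are known; see \cite{LLS04,CHM17}.

\begin{proposition}\label{pro:comp}
Let $c$ be a profile, and let $X:\R^k\to\R^{k+1}$ and $Y:\R^l\to\R^{l+1}$ be
admissible, with $k,l\ge0$. Then
\[
Z(s,x,y)=\bigl(c_1(s)X(x),\,c_2(s)Y(y)\bigr)
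\]
is admissible, and
\begin{equation}\label{eqn:comp}
h_Z=h_c+c_1c_1^*\,h_X+c_2c_2^*\,h_Y,\qquad
\psi_Z=\Bigl(\frac{c_1^*}{c_1}\Bigr)^{k}\Bigl(\frac{c_2^*}{c_2}\Bigr)^{l}
\psi_c\,\psi_X\,\psi_Y.
\end{equation}
In particular, taking $X=Y=1$, every profile is admissible.
\end{proposition}

\begin{proof}
The vectors $\partial_sZ$ and $Z$ are combinations of $(X,0)$ and $(0,Y)$ with
determinant $D_c$. The other partial derivatives are $c_1(\partial_iX,0)$ and
$c_2(0,\partial_jY)$. Hence $D_Z=\pm c_1^kc_2^l\,D_cD_XD_Y\ne0$. The vector
$(c_1^*X^*,c_2^*Y^*)$ pairs to $1$ with $Z$ and to $0$ with $dZ$, so it is the
conormal of $Z$. In $-\langle dZ^*,dZ\rangle$ the mixed terms vanish, because
$\langle X^*,dX\rangle=\langle dX^*,X\rangle=0$ and likewise for $Y$. By
\eqref{eqn:conormal} this gives the formula for $h_Z$, which is thus positive
definite. Dividing $\det h_Z$ by $D_Z^2$ gives the formula for $\psi_Z$.

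Suppose that $Z(s,x,y)=rZ(\tilde s,\tilde x,\tilde y)$ with $r>0$. Admissibility
of $X$ and $Y$ gives $x=\tilde x$ and $y=\tilde y$, and then $c(s)=rc(\tilde s)$.
As $c_1/c_2$ is strictly increasing, $s=\tilde s$.

Finally, the images of $X$ and $Y$ are closed and miss the origin, so $|X|$ and
$|Y|$ have a positive lower bound. A bound on $|Z|$ therefore bounds $c_1(s)$ and
$c_2(s)$, which confines $s$ to a compact interval. On that interval $c_1$ and
$c_2$ have a positive lower bound. Hence $|X(x)|$ and $|Y(y)|$ are bounded, and
$x,y$ stay in compact sets. Thus $Z$ is proper.
\end{proof}

The profile $c(t)=(e^t,e^{-t})$ has $c''=c$, $D_c=2$ and $c^*=(e^{-t},e^t)/2$. So
for $Z=(e^tX,e^{-t}Y)$, formula \eqref{eqn:comp} reads
\begin{equation}\label{eqn:calabi}
\begin{aligned}
h_Z&=dt^2+\tfrac12(h_X+h_Y),\\
\log\psi_Z&=\log\psi_X+\log\psi_Y+2(l-k)t+\const.
\end{aligned}
\end{equation}

\section{The surface $F_2$}\label{sect:3}

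\subsection{The two profiles in Example \ref{exa:1}}

The function $J$ is positive, has derivative $\Phi>0$, and tends to $\infty$ at
$+\infty$. It satisfies $J''=\varphi=-sJ'+J$, an equation invariant under
$s\mapsto-s$. Hence $Q$ is a profile, and \eqref{eqn:profile} yields
\begin{equation}\label{eqn:Q}
Q''=-vQ'+Q,\qquad h_Q=dv^2,\qquad\log\psi_Q=v^2+\const.
\end{equation}

Next, introduce the positive functions
\[
w=\frac\varphi\Phi,\qquad a=\frac J\Phi=s+w,\qquad b=\frac1\Phi,\qquad\rho=aw.
\]
Differentiation gives
\begin{equation}\label{eqn:ode}
w'=-aw=-\rho,\qquad a'=1-\rho,\qquad b'=-wb.
\end{equation}
From $\Phi(s)=\int_0^\infty\varphi(s-t)\,dt$ and $I=\Phi/\varphi$ we get
\begin{equation}\label{eqn:laplace}
I(s)=\int_0^\infty e^{st-t^2/2}\,dt,\qquad I'=1+sI.
\end{equation}
Thus $a=I'/I$, and the Cauchy--Schwarz inequality $I'^2<II''$ shows that $a'>0$.
Since $\rho>0$, we have
\begin{equation}\label{eqn:bounds}
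0<a'<1.
\end{equation}

Let $C=(a,b)$. Using \eqref{eqn:ode} in $a''=-(aw)'$ and $b''=-(wb)'$, we find
$C''=-wC'+\rho C$. Moreover $a'>0>b'$, $a(s)>s$ and $b(-\infty)=\infty$. So $C$
is a profile. It has $D_C=b(a'+aw)=b$, and therefore
\begin{equation}\label{eqn:C}
h_C=\rho\,du^2,\qquad\psi_C=\rho/b^2,\qquad C_1^*=w.
\end{equation}

\subsection{Completion of the proof of Theorem \ref{thm:1}}~

\smallskip
\emph{{\bf Step 1}: $F_2$ is admissible and extremal.}

\smallskip
Since $F_2=(a(u)Q(v),b(u))$, Proposition \ref{pro:comp} applies with $c=C$, $X=Q$
and $Y=1$. So $F_2$ is admissible; in particular, it is a proper embedding and
$g$ is complete. By \eqref{eqn:comp} and \eqref{eqn:C},
$\psi=(w/a)(\rho/b^2)\psi_Q=\varphi(u)^2\psi_Q$. With \eqref{eqn:Q} we obtain
\begin{equation}\label{eqn:F2}
h=\rho(u)(du^2+dv^2),\qquad\log\psi=v^2-u^2+\const.
\end{equation}
As $\Delta_h=\rho^{-1}(\partial_u^2+\partial_v^2)$, the surface is extremal.

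\smallskip
\emph{{\bf Step 2}: The Gauss curvature is positive.}

\smallskip
Put $m=-\rho'/\rho$. The Gauss curvature of \eqref{eqn:F2} is
$-(\log\rho)''/(2\rho)=m'/(2\rho)$, so we must prove that $m'>0$. By
\eqref{eqn:ode},
\begin{equation}\label{eqn:second}
\rho m=a''=w(a^2-a').
\end{equation}
Dividing by $w$ and multiplying by $\Phi$ gives $Jm=\Phi(a^2-a')$. Since
$\Phi'=w\Phi$, a second use of \eqref{eqn:second} gives
\begin{equation}\label{eqn:derivative}
(Jm)'=\Phi\bigl(w(a^2-a')+2aa'-a''\bigr)=2aa'\,\Phi.
\end{equation}
By \eqref{eqn:bounds} and $a>0$, both $a$ and $a'$ are bounded on $(-\infty,0]$.
Hence $Jm=\Phi(a^2-a')\to0$ at $-\infty$, and integration yields
\begin{equation}\label{eqn:mean}
m(s)=\int_{-\infty}^s2aa'\,\Phi\bigg/\int_{-\infty}^s\Phi .
\end{equation}
In other words, $m(s)$ is the mean of $2aa'$ over $(-\infty,s)$ with weight
$\Phi$.

We use this twice. Since $2aa'$ is positive, so is $m$, and then $a''>0$ by
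\eqref{eqn:second}. It follows that $2aa'$ is strictly increasing, so its mean
satisfies $m<2aa'$. Now \eqref{eqn:derivative} and $J'=\Phi$ give
\[
Jm'=(2aa'-m)\,\Phi>0.
\]

\smallskip
\emph{{\bf Step 3}: The metric $h$ is incomplete.}

\smallskip
For $u\ge0$ we have $\Phi(u)\ge\sqrt{\pi/2}>1$. Thus $w<\varphi\le1$ and
$\rho(u)<(u+1)e^{-u^2/2}$. The divergent ray $\{u\ge0,\ v=0\}$ therefore has
finite length $\int_0^\infty\sqrt\rho\,du$.\qed

\begin{remark}
The function $w(-s)$ is the inverse Mills ratio of the normal law. The
inequalities \eqref{eqn:bounds} and $a''>0$, reproved above, are classical; see
Sampford \cite{Sam53} and also \cite{GU14}. The end of Step 2 is an instance of
the monotone form of l'Hospital's rule, which Pinelis \cite{Pin02} applied to
other inequalities for the Mills ratio.
\end{remark}

\section{The hypersurface $F_3$}\label{sect:4}

\subsection{The profile $P$}

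By \eqref{eqn:laplace}, $I$ and $I'$ are positive, $I(+\infty)=\infty$, and
$I''=sI'+I$. This equation is also invariant under $s\mapsto-s$. Hence $P$ is a
profile, and \eqref{eqn:profile} yields
\begin{equation}\label{eqn:P}
P''=uP'+P,\qquad h_P=du^2,\qquad\log\psi_P=-u^2+\const.
\end{equation}

\subsection{Completion of the proof of Theorem \ref{thm:2}}

By Proposition \ref{pro:comp}, $F_3$ is admissible, so it is a proper embedding
with complete $g$. Inserting \eqref{eqn:P} and \eqref{eqn:Q} into
\eqref{eqn:calabi} gives
\begin{equation}\label{eqn:F3}
h=dt^2+\tfrac12(du^2+dv^2),\qquad\log\psi=v^2-u^2+\const.
\end{equation}
This metric is flat and complete, and $\log\psi$ is harmonic for it.\qed

\section{The hypersurfaces $G_n$ and $F_n$}\label{sect:5}

\subsection{Completion of the proofs of Theorems \ref{thm:3} and \ref{thm:4}}

Each step in \eqref{eqn:recursion} is the composition \eqref{eqn:calabi} with
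$Y=1$. Hence all $G_n$ and $F_n$ are admissible, and so they are proper
embeddings with complete $g$. Write $t_3$ for the variable $t$ of $F_3$.
Induction from \eqref{eqn:F2} and \eqref{eqn:F3} gives, for both families,
\begin{equation}\label{eqn:normal}
\begin{aligned}
h&=2^{2-n}\mu(u)(du^2+dv^2)+\sum_{j=3}^n2^{j-n}dt_j^2,\\
\log\psi&=v^2-u^2+\ell(t_3,\dots,t_n).
\end{aligned}
\end{equation}
Here $\ell$ is an affine function, $\mu=\rho$ for $G_n$, and $\mu=1$ for $F_n$.
In both cases $\Delta_h\log\psi=0$. For $F_n$ the metric is Euclidean. For $G_n$
it is the product of a Euclidean space with an incomplete surface of positive
curvature, so it is incomplete and $\operatorname{Ric}_h\ge0$.\qed

\subsection{Completion of the proof of Corollary \ref{cor:1}}

A linear automorphism $L$ of $\R^{n+1}$ preserves $h$ and multiplies $\psi$ by
$(\det L)^{-2}$. It therefore preserves the function $|d\log\psi|_h^2$. The
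positive diagonal matrices $\operatorname{diag}(d_i)$ with
$\prod d_i^{\alpha_i}=1$ act transitively on \eqref{eqn:wang}. So this function
is constant on every hypersurface centroaffinely equivalent to a member of Wang's
class. On $G_n$ and $F_n$, however, \eqref{eqn:normal} gives
\[
|d\log\psi|_h^2=\frac{2^n(u^2+v^2)}{\mu(u)}+\const,
\]
which is unbounded in $v$. This proves the first assertion, and the rest follows
from Theorems \ref{thm:1}--\ref{thm:4}.\qed

\end{document}
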